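\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bOm}{\overline{\Omega}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Qed}{\hfill\qedsymbol\medskip}

\begin{document}

\title{Gleason's theorem without boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We find all finitely additive measures, with values in an
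arbitrary abelian group, on the closed subspaces of a Hilbert space of
dimension at least 4. Over the reals, over the quaternions, and in
infinite dimension, every such measure extends to an additive function
of operators. On $\C^n$ one further measure accounts for all the
exceptions. It is an arithmetic version of the Berry phase.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Group-valued measures}

Let $V$ be a Hilbert space over $\K=\R$, $\C$ or $\HH$, and let $A$ be
an abelian group. An $A$-valued function $\mu$ on the orthogonal
projections of $V$ is called a {\it measure} if
$$PQ=0\ \Longrightarrow\ \mu(P+Q)=\mu(P)+\mu(Q).$$
No positivity, boundedness or continuity is assumed.

Let $\cS(V)$ be the additive group of bounded self-adjoint operators on
$V$, where for $\dim V<\infty$ we keep only the operators with integer
trace. This group is generated by the projections
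(Lemma~\ref{lem-gen}). We call a measure {\it linear} if it is the
restriction of a group homomorphism $\Lambda:\cS(V)\to A$. Thus
linearity is always understood over $\Z$.

The problem treated here is to describe all measures. In
Section~\ref{subsec-berry} we construct a non-linear measure $\mu_B$ on
$\C^n$, the {\it Berry measure}, with values in a certain non-zero
$\Q$-vector space $\bOm$. It turns out to be the only source of
non-linearity.

\begin{thm}\label{thm-main}
Let $\dim V\geq 4$ and let $\mu$ be a measure on $V$ with values in any
abelian group $A$.
\begin{itemize}
\item[(i)] If $\K=\R$, or $\K=\HH$, or $\dim V=\infty$, then $\mu$ is
linear.
\item[(ii)] If $V=\C^n$, there are unique homomorphisms
$\Lambda:\cS(V)\to A$ and $\beta:\bOm\to A$ such that
$$\mu(P)=\Lambda(P)+\beta(\mu_B(P))\quad\text{for all }P.$$
\end{itemize}
\end{thm}

Some restriction on the dimension is needed. In dimension 2 every line
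belongs to just one orthogonal pair, so additivity says almost nothing.
{\it Dimension 3 is not covered by our classification and remains
open.} However, $\mu_B$ is non-linear on $\C^n$ for every $n\geq2$. For
complex spaces the question of linearity is therefore settled in all
dimensions: every measure on $V\neq0$ is linear if and only if $\dim V$
is $1$ or infinite.

The proof in infinite dimension applies to a wider class of algebras.

\begin{thm}\label{thm-vn}
Let $\cM$ be a properly infinite von Neumann algebra. Every measure on
the projections of $\cM$, with values in any abelian group, extends
uniquely to an additive map on the self-adjoint part of $\cM$.
\end{thm}

\subsection{Origins of the problem}\label{subsec-origins}

The problem and the method come from three sources.

\medskip\noindent
{\sc Bounded measures:} By Gleason's theorem \cite{Gl}, a bounded
real-valued measure on $\R^n$ or $\C^n$, $n\geq3$, has the form
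$P\mapsto\tr(TP)$. Christensen \cite{Ch} and Yeadon \cite{Ye} extended
this to positive measures on von Neumann algebras with no summand of
type ${\rm I}_2$, and Bunce and Wright \cite{BW} to all bounded measures
on such algebras. The familiar unbounded examples are obtained by
composing a bounded measure with a discontinuous additive function on
$\R$, see \cite{Dv}. They are linear in our sense.
Theorem~\ref{thm-main} says exactly when there are examples of a
different nature.

\medskip\noindent
{\sc Universal groups in quantum logic:} All measures on $V$ factor
through the {\it universal group} $\cU(V)$. This is the abelian group
with generators $[P]$ and relations $[P+Q]=[P]+[Q]$ for $PQ=0$; see
Foulis and Bennett \cite{FB} for the general notion. Describing all
measures is the same as computing $\cU(V)$.

Harding, Jager and Smith \cite{HJS} proved that in infinite dimension
there are no non-zero measures with values in a finite group, and
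deduced that $\cU(V)$ is divisible. In finite dimension the attention
has gone to $A=\Z/2$, where the triviality of measures strengthens the
Kochen--Specker theorem. It was proved for $\R^n$, $n\geq5$, by Navara
and Pt\'ak \cite{NP}, and finally for $n\geq3$ by Vor\'a\v{c}ek and
Navara \cite{VN}. To our knowledge, $\cU(V)$ has not been computed for
any $V$ of dimension greater than 2.

\begin{cor}\label{cor-univ}
Let $\dim V\geq4$. Then $\cU(V)\cong\cS(V)\oplus\bOm$ if $V=\C^n$, and
$\cU(V)\cong\cS(V)$ otherwise. If $A$ has no non-zero divisible subgroup
(for instance, if $A$ is finitely generated), then every $A$-valued
measure is zero for $\dim V=\infty$, and is a multiple of the rank for
$\dim V<\infty$.
\end{cor}

\noindent
{\sc Lie quasi-states:} Entov and Polterovich \cite{EP} studied
functions on a Lie algebra which are linear on abelian subalgebras. On
$\mathfrak{u}(n)$ these are the same thing as real-valued measures on
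$\C^n$. On $\mathfrak{sp}(2n,\R)$, $n\geq3$, they showed that a
continuous one is linear up to a multiple of the Maslov quasi-state.
Their idea is to solve the problem on each member of a family of
overlapping Lagrangian subspaces, and then to glue the solutions.

We follow this scheme, and we use their argument for the Heisenberg
algebra almost unchanged (Lemma~\ref{lem-heis}). Their two analytic
ingredients, Gleason's theorem and differentiation with respect to the
subspace, are not available for a general $A$. We replace the first by
an identity for second differences. In place of the second, the gluing
conditions produce an abstract derivation of the field $\K$, and this
is where $\mu_B$ comes from.

\subsection{The Berry measure on $\C^n$}\label{subsec-berry}

Let $\Omega$ be the module of K\"ahler differentials of $\R$ over $\Z$.
As a group it is generated by symbols $b\,da$ with $a,b\in\R$, which are
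additive in $a$ and in $b$ and satisfy
$b\,d(aa')=ba'\,da+ba\,da'$. It is a real vector space, and $da=0$ for
algebraic $a$. We apply $d$ to elements of $\K$, to vectors and to
matrices through their real coordinates. For $x=p+iq\in\C^n$ put
$$\theta(x):=\im(x^*dx)=\sum_j(p_j\,dq_j-q_j\,dp_j)\in\Omega.$$
For $n=1$ this gives a homomorphism from the unit circle $S^1$ to
$\Omega$. Its image is divisible, so
$$\bOm:=\Omega/\theta(S^1)$$
is a $\Q$-vector space. If $x_1,\dots,x_r$ is an orthonormal basis of
the range of $P$, set
$$\mu_B(P):=\theta(x_1)+\dots+\theta(x_r)\in\bOm.$$
The sum equals $\im\tr(X^*dX)$, where $X$ has columns $x_j$. Replacing
$X$ by $XU$ with $U$ unitary adds
$\im\tr(U^{-1}dU)=\theta(\det U)$. Hence $\mu_B$ is well defined, and it
is clearly a measure.

The formula for $\theta$ is that of the Berry connection \cite{Be}.
Quadratic functions built from derivations in this way go back to
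Gleason \cite{Gl2}, and are recalled in \cite{EP} as discontinuous
counterexamples to Lagrangian gluing.

To see that $\mu_B$ is not linear for $n\geq2$, fix $t\in[0,1]$. For
$z\in S^1$ let $P_z$ be the projection onto the unit vector
$(\sqrt{1-t},\sqrt t\,z,0,\dots,0)$. Then
\begin{equation}\label{eq-example}
\begin{aligned}
P_z+P_{-z}-P_1-P_{-1}&=0,\\
\mu_B(P_z)+\mu_B(P_{-z})-\mu_B(P_1)-\mu_B(P_{-1})&=2t\,\theta(z).
\end{aligned}
\end{equation}
For $z=(1+is)/(1-is)$ we have $\theta(z)=2\,ds/(1+s^2)$. So the elements
$2t\,\theta(z)$ generate the group $\Omega$.

It remains to note that $\bOm\neq0$. Any two derivations $D_1,D_2$ of
the field $\R$ define a homomorphism
$$\kappa:\Omega\to\R,\qquad \kappa(b\,da)=D_1b\,D_2a-D_2b\,D_1a,$$
which vanishes on $\theta(S^1)$ by the formula for $\theta(z)$. Take
$s,t$ algebraically independent, and let $D_1,D_2$ extend the partial
derivatives $\partial_t,\partial_s$ from $\Q(s,t)$ to $\R$. Then
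$\kappa(t\,ds)=1$. In particular, $\kappa\circ\mu_B$ is a non-linear
real-valued measure.

\subsection{Finite configurations and open questions}

Hrushovski and Pitowsky \cite{HP} showed that finite sets of projections
force the conclusion of Gleason's theorem approximately.
Theorem~\ref{thm-main} decides when they force an integral relation
exactly.

Suppose that $\sum m_jP_j=0$, where the $m_j$ are integers and the $P_j$
are projections on $\K^n$. Call this relation {\it finitely forced} if
there is a finite set $\Gamma$ of projections, containing $1$ and the
$P_j$, with the following property. If $\rho:\Gamma\to[0,1]$ satisfies
$\rho(1)=1$, and $\rho(P+Q)=\rho(P)+\rho(Q)$ whenever
$P,Q,P+Q\in\Gamma$, then $\sum m_j\rho(P_j)=0$.

\begin{cor}\label{cor-finite}
Let $n\geq4$. On $\R^n$ and $\HH^n$ every such relation is finitely
forced. On $\C^n$ it is finitely forced if and only if
$\sum m_j\mu_B(P_j)=0$.
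\end{cor}

The main open question is whether Theorem~\ref{thm-main} holds in
dimension 3. We do not know whether $\R^3$ carries a non-linear measure.

A second question concerns factors of type ${\rm II}_1$. In our proofs
the obstruction to linearity is a Hochschild 1-cocycle on an operator
algebra regarded as an abstract ring. We can show that such cocycles are
coboundaries in the properly infinite case, but we have no such argument
for ${\rm II}_1$ factors.

\section{Proof of the main theorem in finite dimension}

\subsection{Preliminaries}

In the next two lemmas $\cM$ is either the algebra of all bounded
operators on $V$ or a properly infinite von Neumann algebra.

\begin{lemma}\label{lem-gen}
The projections generate the group $\cS(V)$, respectively the
self-adjoint part of $\cM$.
\end{lemma}

\begin{proof}
This is standard. Suppose that $x^2=0$ and $\|x\|\leq1$, and let
$x=w|x|$ be the polar decomposition. The projections $r=w^*w$ and $ww^*$
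are orthogonal. Choose positive functions $c,s\in r\cM r$ of $|x|$ with
$c^2+s^2=r$ and $2cs=|x|$. Then $X_\pm=c\pm ws$ are partial isometries,
and $X_+X_+^*-X_-X_-^*=x+x^*$. Taking integer multiples, we get $x+x^*$
for every $x$ with $x^2=0$.

This gives all off-diagonal self-adjoint block matrices. It also gives
all matrices $b\oplus(-b)$, by taking
$x=\frac12\left(\begin{smallmatrix}b&-b\\ b&-b\end{smallmatrix}\right)$.
In finite dimension we thus have all traceless self-adjoint matrices,
which suffices. In the infinite case write $\cM\cong M_2(\cM)$. It
remains to treat a diagonal block $a\oplus0$. After splitting the zero
block into infinitely many, it becomes
$$(a\oplus-a\oplus a\oplus-a\oplus\cdots)+(0\oplus a\oplus-a\oplus
a\oplus\cdots),$$
and both terms have the form $b\oplus(-b)$, up to a zero block.
\end{proof}

For projections $e,e'$ with $ee'=0$ put $\sigma=1-2e$, $\sigma'=1-2e'$
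and
$$\nu_{e,e'}(P):=\mu(P)-\mu(\sigma P\sigma)-\mu(\sigma'P\sigma')
+\mu(\sigma\sigma'P\sigma\sigma').$$
This is again a measure. If $\mu=\Lambda$ is linear, then
\begin{equation}\label{eq-nu-linear}
\nu_{e,e'}(P)=\Lambda\big(4(ePe'+e'Pe)\big).
\end{equation}
One consequence of this formula holds for every measure.

\begin{lemma}\label{lem-vanish}
If $ePe'=0$, then $\nu_{e,e'}(P)=0$.
\end{lemma}

\begin{proof}
Let $P'\leq P$ be the range projection of $Pe$, and let $P''=P-P'$. Then
$e'P'=0$ and $P''e=0$. So $P'$ commutes with $\sigma'$ and $P''$ commutes
with $\sigma$. In both $\nu_{e,e'}(P')$ and $\nu_{e,e'}(P'')$ the four
terms cancel in pairs.
\end{proof}

For the rest of this section $V=\K^n$, with scalars acting on the right.
A measure is determined by the function $f(x):=\mu(xx^*)$ on the unit
sphere. A {\it real form} of $V$ is the real span of an orthonormal
basis. For $\K=\C$ the real forms are exactly the Lagrangian subspaces.
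A measure on $V$ induces a measure on each real form, by extending
projections $\K$-linearly.

Call a triple $(u,v,w)$ {\it admissible} if its vectors are mutually
orthogonal and $|u|^2+|v|^2+|w|^2=1$. Such a triple lies in a real form.
Define the {\it second difference}
$$\Delta f(u,v,w):=f(w+u+v)-f(w-u+v)-f(w+u-v)+f(w-u-v).$$
It equals $\nu_{e,e'}(xx^*)$, where $x=w+u+v$ and $e,e'$ are the
projections onto the spans of $u$ and $v$.

\subsection{Reduction to the computation of second differences}

\begin{lemma}\label{lem-const}
Let $g$ be an even $A$-valued function on the unit sphere of $\K^n$,
$n\geq3$. If $\Delta g=0$ on all admissible triples, then $g$ is
constant.
\end{lemma}

\begin{proof}
Assume first that $\K=\R$. For $w\perp p$ with $|w|^2=|p|^2=1/2$ put
$$F(w,p):=g(w+p)+g(w-p).$$
If $p'$ is another vector of the same length orthogonal to $w$, then the
triple $(\frac{p+p'}2,\frac{p-p'}2,w)$ is admissible, and so
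$F(w,p)=F(w,p')$. Since $g$ is even, $F$ is symmetric. Any two vectors
have a common non-zero orthogonal vector, so $F$ is constant. This means
that $g(x)+g(y)$ is the same for all orthonormal pairs. Given unit
vectors $x,x'$, choose $y$ orthogonal to both to get $g(x)=g(x')$.

For general $\K$ it follows that $g$ is constant on each real form. So
$g(x)=g(y)$ whenever $x\perp y$, and again $g$ is constant.
\end{proof}

The core of the argument is the following formula.

\begin{prop}\label{prop-key}
Let $\mu$ be a measure on $\K^n$, $n\geq4$. There are additive maps
$\Lambda_0:M_n(\K)\to A$ and $\beta:\Omega\to A$ such that for all
admissible triples
$$\Delta f(u,v,w)=\Lambda_0\big(4(uv^*+vu^*)\big)
+\beta\big(4\im(v^*du+u^*dv)\big).$$
The second term is present only for $\K=\C$.
\end{prop}

\noindent{\bf Deducing Theorem~\ref{thm-main} for $\dim V<\infty$ from
Proposition~\ref{prop-key}:} Put
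$$g(x):=f(x)-\Lambda_0(xx^*)-\beta(\theta(x)),$$
omitting the last term if $\K\neq\C$. This function is even. Both $xx^*$
and $\theta(x)$ are diagonal values of biadditive maps, so the
proposition says that $\Delta g=0$. By Lemma~\ref{lem-const}, $g$ equals
a constant $c$. Define $\Lambda(T):=\Lambda_0(T)+(\tr T)\,c$ on
$\cS(V)$. Then
$$f(x)=\Lambda(xx^*)+\beta(\theta(x)).$$
For $\K=\C$ and $z\in S^1$ we have $f(xz)=f(x)$ and
$\theta(xz)=\theta(x)+\theta(z)$. Thus $\beta$ descends to $\bOm$.
Summing over an orthonormal basis of the range of $P$ gives the required
formula for $\mu(P)$.

By Lemma~\ref{lem-gen} and \eqref{eq-example}, the pairs $(P,\mu_B(P))$
generate $\cS(\C^n)\oplus\bOm$. This proves uniqueness. \Qed

\noindent{\bf Outline of the proof of Proposition~\ref{prop-key}:} On a
real form, $\Delta f(u,v,w)$ does not depend on $w$ and is additive in
the product $|u||v|$ (Section~\ref{subsec-real}). Gluing over all real
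forms, we get a biadditive function of orthogonal pairs $u,v$
(Section~\ref{subsec-glue}). Such a function is an additive function of
$uv^*$, up to a Hochschild cocycle (Section~\ref{subsec-ring}). Finally
we list the cocycles on $\K$ (Section~\ref{subsec-key}).

\subsection{Second differences on a real space}\label{subsec-real}

\begin{prop}\label{prop-real}
Let $\mu$ be a measure on $\R^n$, $n\geq4$, and let $a,b$ be orthonormal
vectors. There is an additive map $\ell:\R\to A$ such that
$$\Delta f(sa,tb,w)=\ell(st)$$
whenever $w\perp a,b$ and $s^2+t^2+|w|^2=1$.
\end{prop}

\begin{proof}
Take $a,b$ as the first two coordinate vectors, and let $e,e'$ be the
projections onto them. Put $h(x):=\nu_{e,e'}(xx^*)$ and
$c(x):=x_1x_2$. We must show that $h=\ell\circ c$ on the unit sphere. By
Lemma~\ref{lem-vanish}, for any orthonormal family $(x^j)$
\begin{equation}\label{eq-zero}
\sum_j c(x^j)=0\ \Longrightarrow\ \sum_j h(x^j)=0.
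\end{equation}

\noindent 1) {\it The value $h(x)$ depends only on $p=(x_1,x_2)$.} Let
$x=p+w$ and $x'=p+w'$ be unit vectors with $w,w'\perp a,b$. If $c(p)=0$,
then $h(x)=h(x')=0$. Assume $c(p)\neq0$. Since $n\geq4$, there is a unit
vector $k$ orthogonal to $a$, $b$ and $w-w'$. The vectors $x$ and $x'$
have the same projection $m$ to the span $E$ of $a,b,k$, and
$0<|m|\leq1$.

Choose an orthonormal basis $y^0,y^1$ of $E\cap m^\perp$ with
$y^0\perp a$. Then $c(y^0)=0$. The quadratic form $c$ is traceless on
$E$, so $c(y^1)=-c(p)/|m|^2$. By the intermediate value theorem, some
unit vector $y\in E\cap m^\perp$ has $c(y)=-c(p)$. It is orthogonal to
$x$ and $x'$, so $h(x)=-h(y)=h(x')$ by \eqref{eq-zero}.

From now on we regard $h$ as an even function on the closed unit disc in
$\R^2$. Vectors $p^j\in\R^2$ with Gram matrix $G$ lift to an orthonormal
family in $\R^4$ as soon as $I-G$ is positive semi-definite of rank at
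most 2. The non-zero eigenvalues of $G$ are those of
$\sum p^j(p^j)^T$.

\medskip\noindent 2) {\it On the open disc $h$ is a function of $c$.}
Let $|p|<1$ and $q=(p_2,-p_1)$, so that $pp^T+qq^T=|p|^2I$. For every
$p'$ close to $p$ the pair $p',q$ lifts to an orthonormal pair. If also
$c(p')=c(p)$, we get $h(p')=-h(q)=h(p)$. Thus $h$ is locally constant on
the level sets of $c$ in the open disc. It vanishes on the zero level,
and any other level consists of two arcs exchanged by $p\mapsto-p$.
Hence $h=\ell_0\circ c$ on the open disc, for a function $\ell_0$ on
$(-\frac12,\frac12)$. It is odd because $h(q)=-h(p)$.

\medskip\noindent 3) {\it Additivity.} Let $s,t>0$ and
$r:=s+t<\frac12$. The vectors
$$p^1=\sqrt s\,(1,1),\qquad p^2=\sqrt t\,(1,1),\qquad
p^3=\Big(\sqrt{1-r},\,-\frac r{\sqrt{1-r}}\Big)$$
lie in the open disc, and
$\sum p^j(p^j)^T={\rm diag}\big(1,\frac r{1-r}\big)$. So they lift to an
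orthonormal triple, and \eqref{eq-zero} gives
$\ell_0(s)+\ell_0(t)=\ell_0(s+t)$. Therefore $\ell(t):=N\ell_0(t/N)$,
for large integers $N$, is an additive extension of $\ell_0$ to $\R$.

\medskip\noindent 4) {\it The boundary.} Let $x$ be a unit vector in the
span of $a,b$. Choose a unit vector $y\perp x$ in this span, and a unit
vector $k\perp a,b$. Apply \eqref{eq-zero} to the triple $x$,
$(y\pm k)/\sqrt2$. The last two vectors project into the open disc, so
$h(x)=-2\ell(c(y)/2)=\ell(c(x))$.
\end{proof}

\subsection{Gluing over real forms}\label{subsec-glue}

For $\K=\C$ and real-linear functions, the next lemma is the result of
\cite{EP} on the Heisenberg algebra. Their proof, which cancels the
symplectic area of a pair of vectors in a spare coordinate, carries
over.

\begin{lemma}\label{lem-heis}
Let $m\geq2$. If $\phi:\K^m\to A$ is additive on every real form, then
$\phi$ is additive.
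\end{lemma}

\begin{proof}
Vectors whose pairwise inner products are real lie in a common real
form. Hence $\phi(\sum e_is_i)=\sum\phi(e_is_i)$, where $(e_i)$ is the
standard basis and $s_i\in\K$. So it suffices to show that
$$\delta_i(s,t):=\phi(e_i(s+t))-\phi(e_is)-\phi(e_it)$$
vanishes. Take $j\neq i$. For either sign, the vectors $\pm e_is+e_jt$
and $\pm e_it+e_js$ have real inner product. Additivity on this pair
gives $\pm\delta_i(s,t)+\delta_j(t,s)=0$. Thus $2\delta_i=0$, and
$\delta_i(s,t)=2\delta_i(s/2,t/2)=0$.
\end{proof}

\begin{prop}\label{prop-B}
Let $\mu$ be a measure on $\K^n$, $n\geq4$. There is a symmetric
function $B(u,v)$ of orthogonal pairs which depends only on $uv^*$, is
additive in $v\in u^\perp$, and satisfies $\Delta f(u,v,w)=B(u,v)$ for
all admissible triples.
\end{prop}

\begin{proof}
Let $a,b$ be orthonormal. Proposition~\ref{prop-real}, applied to a real
form containing them, gives an additive map $\ell_{a,b}$. The triples
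with $w=0$ already determine $\ell_{a,b}$ on $[-\frac12,\frac12]$, so it
does not depend on the real form. The same triples show that
$$\ell_{b,a}=\ell_{a,b},\qquad \ell_{-a,b}=-\ell_{a,b},\qquad
\ell_{az,bz}=\ell_{a,b}\quad(z\in\K,\ |z|=1).$$
Hence $B(sa,tb):=\ell_{a,b}(st)$, for $s,t\in\R$, is well defined,
symmetric, and depends only on the operator $st\,ab^*$. It agrees with
$\Delta f$, and $B(u,\cdot)$ is additive on real lines.

We claim that $B(u,v+v')=B(u,v)+B(u,v')$ for mutually orthogonal
$u,v,v'$. Dividing by a large integer, we may assume that the three
vectors are short. Choose $w$ orthogonal to all of them with
$|w+u+v+v'|=1$. The claim is then the identity
$$\Delta f(u,v+v',w)=\Delta f(u,v,w+v')+\Delta f(u,v',w-v),$$
which holds by cancellation of terms.

Expanding in an orthonormal basis, we see that $B(u,\cdot)$ is additive
on every real form of $u^\perp$. Now apply Lemma~\ref{lem-heis}.
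\end{proof}

\subsection{Biadditive functions and cocycles}\label{subsec-ring}

Here $R$ is any unital ring; this generality is needed in
Section~\ref{sec-infinite}. A {\it cocycle} on $R$ is a biadditive map
$\gamma:R\times R\to A$ such that
\begin{equation}\label{eq-cocycle}
\gamma(aa',b)=\gamma(a,a'b)+\gamma(a',ba).
\end{equation}
This forces $\gamma(1,b)=0$. For any additive $\lambda:R\to A$ the map
$\lambda(ab-ba)$ is a cocycle, called a {\it coboundary}. The
computation below is of a kind familiar from central extensions of
$\mathfrak{sl}_n$ \cite{KL}. For fields, the appearance of derivations
in a closely related problem was found by Smith and V\"olklein
\cite{SV}.

\begin{prop}\label{prop-ring}
Let $n\geq4$. Suppose that an element $B(uv)\in A$ is assigned to every
matrix $uv\in M_n(R)$, where $u$ is a column, $v$ is a row and $vu=0$.
Suppose that $B(uv)$ is additive in each of $u,v$, subject to $vu=0$.
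Then there are an additive map $\lambda:M_n(R)\to A$ and a cocycle
$\gamma$ such that
\begin{equation}\label{eq-ring}
B(uv)=\lambda(uv)+\sum_i\gamma(u_i,v_i)
\end{equation}
whenever $vu=0$ and either some $u_i$ is invertible or some $v_i$ is
zero.
\end{prop}

\begin{proof}
Write $e_i$ for the basic columns and $e^i$ for the basic rows. We may
subtract from $B$ any additive map on $M_n(R)$.

\medskip\noindent 1) Subtract the map
$X\mapsto\sum_{i\neq j}B(e_iX_{ij}e^j)$. Now $B(uv)=0$ if $u$ and $v$
have disjoint supports. Consequently, if $v_l=0$, then $B(uv)$ does not
depend on $u_l$.

\medskip\noindent 2) For $i\neq j$ put
$$\gamma_{ij}(a,b):=B\big((e_ia+e_j)(be^i-bae^j)\big).$$
This is additive in $b$ and vanishes for $a=0$. Let $i,j,l$ be distinct.
The column $u=e_iaa'+e_ja'+e_l$ is annihilated by both rows on the right
side of
$$be^i-baa'e^l=(be^i-bae^j)+(bae^j-baa'e^l).$$
Using step 1 to drop one coordinate of $u$ in each of the three terms,
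we get
\begin{equation}\label{eq-ijl}
\gamma_{il}(aa',b)=\gamma_{ij}(a,a'b)+\gamma_{jl}(a',ba).
\end{equation}

\noindent 3) Clearly $\gamma_{ji}(1,b)=-\gamma_{ij}(1,b)$. Together with
\eqref{eq-ijl} for $a=a'=1$, this gives
$\gamma_{ij}(1,b)=\lambda_i(b)-\lambda_j(b)$ for some additive maps
$\lambda_i$. Subtract from $B$ the map
$X\mapsto\sum_i\lambda_i(X_{ii})$. Steps 1 and 2 remain valid, and now
$\gamma_{ij}(1,b)=0$. Putting $a'=1$, and then $a=1$, in \eqref{eq-ijl}
shows that $\gamma:=\gamma_{ij}$ does not depend on $i,j$. It satisfies
\eqref{eq-cocycle}.

\medskip\noindent 4) We prove \eqref{eq-ring} with $\lambda=0$. If
$u_l=1$, then $v=\sum_{i\neq l}(v_ie^i-v_iu_ie^l)$. Each summand
annihilates $u$, so the formula follows from step 1. If $v_l=0$, we can
replace $u_l$ by $1$ without changing either side. If $u_l=c$ is
invertible, write $uv=(uc^{-1})(cv)$ and note that by \eqref{eq-cocycle}
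$$\sum_i\gamma(u_ic^{-1},cv_i)=\sum_i\gamma(u_i,v_i)+\gamma(c^{-1},c\,vu)
=\sum_i\gamma(u_i,v_i).$$

\noindent 5) It remains to check that $\gamma(a,b)$ is additive in $a$.
Take $v=e^1+e^2-e^3$, which has a zero coordinate since $n\geq4$. By
step 4, $B(uv)$ vanishes for $u=(e_1+e_3)c$ and for $u=(e_2+e_3)c'$.
Hence it vanishes for their sum, which means that
$\gamma(c,1)+\gamma(c',1)=\gamma(c+c',1)$. Finally take $v=be^1-e^2$ and
$u=e_1a+e_2ba$. Then $B(uv)=\gamma(a,b)-\gamma(ba,1)$ is additive in
$a$, and therefore so is $\gamma(a,b)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-key}}\label{subsec-key}

\begin{lemma}\label{lem-cocycles}
Every cocycle on $\K$ is the sum of a coboundary and a map
$$(a,b)\mapsto\beta_1(\re(b\,da))+\beta_2(\im(b\,da)),$$
where $\beta_1,\beta_2:\Omega\to A$ are additive and the second term is
present only for $\K=\C$.
\end{lemma}

\begin{proof}
Let $G$ be the finite group formed by the standard real basis of $\K$
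and its negatives. For $g\in G$ put $c_g(b):=\gamma(g,g^{-1}b)$. By
\eqref{eq-cocycle}, $c_{gh}(b)=c_g(b)+c_h(g^{-1}bg)$. Hence
$\lambda(b):=\sum_{h\in G}c_h(b/|G|)$ satisfies
$c_g(b)=\lambda(b-g^{-1}bg)$, that is, $\gamma(g,b)=\lambda(gb-bg)$.
Subtracting this coboundary, we may assume that $\gamma(g,\cdot)=0$ for
all $g\in G$.

For real $t$, applying \eqref{eq-cocycle} to $tg=gt$ gives
$$\gamma(tg,b)=\gamma(t,gb)=\gamma(t,bg).$$
So if $a=\sum a_gg$ is the expansion in the standard basis, then
$\gamma(a,b)=\sum\gamma(a_g,bg)$, while $b\,da=\sum bg\,da_g$. For real
$s,t$ put $\beta_1(s\,dt):=\gamma(t,s)$ and, if $\K=\C$, put
$\beta_2(s\,dt):=\gamma(t,is)$. These maps are well defined by
\eqref{eq-cocycle}, and this settles the cases $\K=\R,\C$. Every
imaginary quaternion is a sum of elements $gb-bg$. So for $\K=\HH$ we
have $\gamma(t,b)=\gamma(t,\re b)$, which settles this case too.
\end{proof}

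Apply Proposition~\ref{prop-ring}, with $R=\K$, to the function $B$ of
Proposition~\ref{prop-B}. Every non-zero column has an invertible
coordinate. A coboundary contributes to \eqref{eq-ring} an additive
function of $\sum_iu_iv_i$, which can be absorbed into $\lambda$. So, by
Lemma~\ref{lem-cocycles}, for all orthogonal vectors $u,v\in\K^n$
$$B(u,v)=\lambda(uv^*)+\beta_1(\re(v^*du))+\beta_2(\im(v^*du)).$$
Substitute this into the right side of $B(u,v)=B(u/2,v)+B(v,u/2)$. The
terms with $\beta_1$ cancel, because
$\re(v^*du+u^*dv)=d\re(v^*u)=0$. We obtain the required formula with
$\Lambda_0(T)=\lambda(T/8)$ and $\beta(\omega)=\beta_2(\omega/8)$. \Qed

\section{Measures in infinite dimension}\label{sec-infinite}

Here we prove Theorem~\ref{thm-vn} together with the remaining case of
Theorem~\ref{thm-main}. Let $\cM$ be a properly infinite von Neumann
algebra, or the algebra of all bounded operators on an
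infinite-dimensional Hilbert space over $\K$. Call a projection {\it
large} if it is Murray--von Neumann equivalent to $1$. A large
projection splits into any finite or countable number of large ones, and
a projection dominating a large one is large. If $E$ is large, then
$E\cM E\cong\cM$. We also need the following fact.

\begin{itemize}
\item[$(*)$] {\it Every self-adjoint element of $\cM$ commutes with a
projection $k$ such that $k$ and $1-k$ are large.}
\end{itemize}

For the algebra of all operators this follows from the spectral theorem.
For a von Neumann algebra, write $\cM\cong M_2(\cM)$ and use the theorem
of Heunen and Reyes \cite{HR}: a normal matrix with entries in an
$AW^*$-algebra, in particular in a von Neumann algebra, is unitarily
conjugate to a diagonal one. (The countably decomposable case is due to
Kadison \cite{Ka}.)

\subsection{Reduction to a corner}

\begin{prop}\label{prop-corner}
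If $E$ and $1-E$ are large, there is an additive map $\Lambda_E$ on the
self-adjoint part of $E\cM E$ which agrees with $\mu$ on projections.
\end{prop}

\noindent{\bf Deducing the theorems from
Proposition~\ref{prop-corner}:} By Lemma~\ref{lem-gen} each $\Lambda_E$
is unique, so these maps are compatible with restriction to smaller
corners. Write $1=e_1+e_2+e_3$ with all $e_i$ large. Defining $\Lambda$
block by block, we get an additive map on the self-adjoint part of $\cM$
which extends all three maps $\Lambda_{e_i+e_j}$.

Suppose that $e_1=k+k'$ with $k,k'$ large, and put
$E=1-k=k'+e_2+e_3$. The maps $\Lambda$ and $\Lambda_E$ agree on the
corners of $k'+e_2$, $k'+e_3$ and $e_2+e_3$, and hence on the corner of
$E$. Thus $\mu(P)=\Lambda(P)$ if $Pk=0$. The same holds if $Pk'=0$.

Now let $P$ be arbitrary. By $(*)$ we can choose $k,k'$ commuting with
$e_1Pe_1$, so that $k'Pk=0$. Let $P'\leq P$ be the range projection of
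$Pk$. Then $P'k'=0$ and $(P-P')k=0$, and therefore $\mu(P)=\Lambda(P)$.
Uniqueness follows from Lemma~\ref{lem-gen}. \Qed

\subsection{Second differences and dilations}

Write $1=F_0+F_1+\cdots$ with all $F_j$ large and $F_0=E$. Let $\cM_0$
be the union of the corners of the projections $F_0+\dots+F_m$. Any
finitely many elements of $\cM_0$ are orthogonal to some $F_j$. We use
this spare room to dilate positive operators to projections, a device
taken from \cite{Ch}.

\begin{prop}\label{prop-op}
Let $e,e'\in\cM_0$ be projections with $ee'=0$. There is a unique
additive map $\ell_{e,e'}:e\cM e'\to A$ such that
$\nu_{e,e'}(P)=\ell_{e,e'}(ePe')$ for all projections $P\in\cM_0$.
\end{prop}

\begin{proof}
Put $g=e+e'$ and $\nu=\nu_{e,e'}$. All projections below lie in $\cM_0$.

\medskip\noindent 1) {\it Let $G$ be a projection dominating $g$ and
$P$, and let $F_jG=0$. If $0\leq b\leq g-gPg$, there is a projection
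$Q\leq G-P+F_j$ with $gQg=b$.} Indeed, $y=(G-P)g$ satisfies
$b\leq y^*y$. So $b=y^*cy=gcg$ for some $0\leq c\leq G-P$. Choose $w$
with $w^*w=G-P$ and $ww^*\leq F_j$. Then
$X=c^{1/2}+w(G-P-c)^{1/2}$ is a partial isometry, and we take $Q=XX^*$.

\medskip\noindent 2) {\it If $\|gPg\|,\|gP'g\|\leq\frac14$ and
$ePe'=eP'e'$, then $\nu(P)=\nu(P')$.} Choose $F_j$ orthogonal to
$g,P,P'$. Step 1, with $G=g$ and the zero projection, gives
$P''\leq g+F_j$ with $gP''g=gPg$. Let $T$ be $P$ or $P'$. Then
$\|TP''\|=\|TgP''\|\leq\frac14$. So
$|\xi+\eta|^2\geq\frac34(|\xi|^2+|\eta|^2)$ for $\xi,\eta$ in the ranges
of $T,P''$, which means that
$$T\vee P''\leq\tfrac43(T+P'').$$
Hence $\|g(T\vee P'')g\|\leq\frac23$. By step 1 there is a projection
$Q$ orthogonal to $T$ and $P''$ with $gQg=(1-2e)\,gPg\,(1-2e)$. Then
$eQe'=-ePe'$. Applying Lemma~\ref{lem-vanish} to $T+Q$ and to $P''+Q$,
we get $\nu(T)=-\nu(Q)=\nu(P'')$. This holds for both choices of $T$.

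\medskip\noindent 3) For $x\in e\cM e'$ the operator
$b(x):=|x|+|x^*|+x+x^*$ is positive, has norm $2\|x\|$, and satisfies
$e\,b(x)\,e'=x$. For $\|x\|\leq\frac18$ let $\ell_0(x)$ be the common
value of $\nu(P)$ over all $P$ with $\|gPg\|\leq\frac14$ and $eP e'=x$.
Such $P$ exist by step 1. If $\|x\|,\|y\|\leq\frac1{16}$, step 1 gives
mutually orthogonal projections with corners $b(x)$ and $b(y)$, so
$\ell_0(x+y)=\ell_0(x)+\ell_0(y)$. Thus $\ell(x):=N\ell_0(x/N)$, for
large integers $N$, is additive and equals $\ell_0$ on the ball of
radius $\frac1{16}$.

\medskip\noindent 4) Let $P=P_1$ be arbitrary. Choose copies
$P_2,\dots,P_{16}$ of $P$ under distinct $F_j$ orthogonal to $g$ and
$P$. By Lemma~\ref{lem-vanish}, $\nu$ vanishes on these copies. Using a
real orthogonal $16\times16$ matrix with constant first row, write
$\sum P_i=\sum Q_i$ with mutually orthogonal $Q_i$ and
$gQ_ig=gPg/16$. Then $\nu(P)=16\,\ell_0(ePe'/16)=\ell(ePe')$.

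Uniqueness holds because every small element of $e\cM e'$ has the form
$ePe'$.
\end{proof}

For $x\in\cM_0$ with $x^2=0$, the left and right supports $l,r$ of $x$
are orthogonal. Put $B(x):=\ell_{l,r}(x)$. Then $B(x^*)=B(x)$, and
\begin{equation}\label{eq-B-op}
B(x)=\ell_{e,e'}(x)\quad\text{whenever }x\in e\cM e'.
\end{equation}
It is enough to check this for small $x$. Take $P\leq l+r+F_j$ with
$lPr=x$, where $F_j$ is orthogonal to $e+e'$. Then $ePe'=x$. The
symmetries $1-2e$, $1-2e'$ act on the corner of $l+r+F_j$ as $1-2l$,
$1-2r$ do, so $\nu_{e,e'}(P)=\nu_{l,r}(P)$.

\subsection{Vanishing of the cocycle}

The next lemma is an instance of the Eilenberg swindle, cf. \cite{Wa}.

\begin{lemma}\label{lem-swindle}
Every cocycle on the ring $\cM$ is a coboundary.
\end{lemma}

\begin{proof}
Let $S$ be an isometry. By \eqref{eq-cocycle},
$\gamma(S^*,Sc)+\gamma(S,cS^*)=\gamma(1,c)=0$. Hence
\begin{align*}
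\gamma(SaS^*,SbS^*)&=\gamma(S,abS^*)+\gamma(a,b)+\gamma(S^*,Sba)\\
&=\gamma(a,b)+\gamma(S,(ab-ba)S^*).
\end{align*}
Next, if $x\in p\cM p$ and $y\in(1-p)\cM(1-p)$ for a projection $p$,
then
$$\gamma(x,y)=\gamma(px,y)=\gamma(p,xy)+\gamma(x,yp)=0.$$

Choose isometries $S,T$ with orthogonal ranges. The strongly convergent
sum $\varphi(a):=\sum_{m\geq0}(T^mS)a(T^mS)^*$ is additive and
multiplicative in $a$, and $\varphi(a)=SaS^*+T\varphi(a)T^*$. With
$c=ab-ba$, the two formulas above give
$$\gamma(\varphi(a),\varphi(b))=\gamma(a,b)+\gamma(S,cS^*)
+\gamma(\varphi(a),\varphi(b))+\gamma(T,\varphi(c)T^*).$$
So $\gamma(a,b)=-\gamma(S,cS^*)-\gamma(T,\varphi(c)T^*)$, and the right
side is additive in $c\in\cM$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-corner}}

Put $R=E\cM E$ and identify the corner of $G=F_0+\dots+F_3$ with
$M_4(R)$. Let $v$ be a row with right support $e'$. All the products
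$uv$ with $vu=0$ lie in $(G-e')\cM e'$. So by \eqref{eq-B-op}, $B(uv)$
is additive in $u$. Likewise it is additive in $v$, and
Proposition~\ref{prop-ring} applies.

Let $x\in R$ have square zero and right support $r$, so that $xr=x$ and
$rx=0$. Taking $u=(x,0,0,0)^T$ and $v=(r,0,0,0)$ in \eqref{eq-ring}, we
get $B(x)=\lambda(x)+\gamma(x,r)$. By Lemma~\ref{lem-swindle}, there is
therefore an additive map $\lambda':R\to A$ with $B(x)=\lambda'(x)$ for
all such $x$. Put $\Lambda_E(a):=\lambda'(a/8)$. Then
$$\Lambda_E(4(x+x^*))=B(x/2)+B(x^*/2)=B(x).$$
Compare this with \eqref{eq-nu-linear} and Proposition~\ref{prop-op}. We
see that for the measure $\mu':=\mu-\Lambda_E$ on the projections of
$R$, all the measures $\nu_{e,e'}$ vanish. We must show that $\mu'=0$.

Three equivalent and mutually orthogonal projections in $R$ are the
diagonal units of a copy of $M_3(\R)$. By Lemma~\ref{lem-const}, $\mu'$
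takes the same value on all three.

Let $p\leq E$ be a projection with $E-p$ large. Under $E-p$ we can find
mutually orthogonal projections $q,q',q''$, each of which is the sum of
an infinite sequence of orthogonal copies of $p$. Both $(q,q',q'')$ and
$(p+q,q',q'')$ are triples of equivalent projections. Hence
$\mu'(p+q)=\mu'(q')=\mu'(q)$, and $\mu'(p)=0$. By $(*)$, every
projection in $R$ is the sum of two such projections $p$. So $\mu'=0$.

Theorems~\ref{thm-main} and~\ref{thm-vn} are now proved. \Qed

\section{Universal groups and finite configurations}

\noindent{\bf Proof of Corollary~\ref{cor-univ}:} Consider the
homomorphism on $\cU(V)$ sending $[P]$ to $P$, or to $(P,\mu_B(P))$ if
$V=\C^n$. It is onto by Lemma~\ref{lem-gen} and \eqref{eq-example}.
Theorem~\ref{thm-main}, applied to the measure $P\mapsto[P]$, provides a
left inverse.

It follows that $\cU(V)$ is a $\Q$-vector space in infinite dimension.
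In finite dimension the same is true of the kernel of the rank
homomorphism $\cU(V)\to\Z$. A homomorphic image of a $\Q$-vector space
is divisible, which gives the second assertion. \Qed

\noindent{\bf Proof of Corollary~\ref{cor-finite}:} If $\K\neq\C$, or if
$\sum m_j\mu_B(P_j)=0$, then $\sum m_j[P_j]=0$ in $\cU(V)$. So this
formal sum is an integral combination of finitely many defining
relations. Let $\Gamma$ consist of $1$, the $P_j$, and the projections
occurring in those relations.

Conversely, let $\K=\C$ and $\omega:=\sum m_j\mu_B(P_j)\neq0$. Choose an
additive map $\beta:\bOm\to\R$ with $\beta(\omega)\neq0$. Since
$\mu_B(0)=\mu_B(1)=0$, the measure
$$\rho(P):=\frac{\tr P}n+\varepsilon\,\beta(\mu_B(P))$$
has $\rho(1)=1$, and it maps any given finite set $\Gamma$ into $[0,1]$
once $\varepsilon>0$ is small enough. But
$\sum m_j\rho(P_j)=\varepsilon\beta(\omega)\neq0$. \Qed

\begin{rem}{\rm
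Gleason's theorem was not used above, and for $n\geq4$ it follows from
Theorem~\ref{thm-main}. Let $\mu$ be real-valued and bounded. By
\eqref{eq-example}, the numbers $\beta(2t\,\theta(z))$ are bounded.
Replacing $z$ by its powers shows that they vanish, so $\beta=0$. By the
proof of Lemma~\ref{lem-gen}, $\Lambda$ is bounded on the traceless
matrices of norm at most $1$. Hence it is real-linear on the traceless
matrices, and $\mu(P)=\re\tr(TP)$ for some self-adjoint $T$.}
\end{rem}

\end{document}
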